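\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics of the monotone correlation]{Asymptotics of the monotone correlation for arbitrary joint distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Correlation, isotonic regression, Berry--Esseen bound.}
\subjclass[2020]{62H20, 60F05}

\begin{abstract}
Cao and Bickel combined Chatterjee's correlation with an isotonic regression of the ranks, and proved a central limit theorem for the resulting coefficient when the two variables are independent and continuous. We remove both assumptions. We prove a Berry--Esseen bound which holds for every joint distribution, and give a necessary and sufficient condition for asymptotic normality. For independent nonconstant variables, normality fails exactly when the regressor has an atom at each end of its support. In the setting of Cao and Bickel, we show that the error of their approximation is of exact order $(\log n)^{-1/2}$.
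\end{abstract}

\maketitle

\section{Introduction}

In \cite{CB}, Cao and Bickel modified Chatterjee's correlation \cite{Ch21} so that its population value is 1 only when $Y$ is a nondecreasing function of $X$. To define their statistic, let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d.\ copies of $(X,Y)$, with marginal cdfs $F,G$. We always assume that $Y$ is not constant. Put
\[ R_i:=\frac1n\#\{j:Y_j\le Y_i\}=\hat G_n(Y_i),\qquad L_i:=\frac1n\#\{j:Y_j\ge Y_i\}.\]
The subscript $(i)$ refers to the observation with the $i$th smallest $X$ value, with ties broken at random. Let $\theta_1,\dots,\theta_n$ be the fitted values in the least squares regression of the $R_i$ on nondecreasing functions of the $X_i$, let $\bar R$ be the mean of the $R_i$, and set
\begin{align*}
T&:=\frac1n\sum_{i<n}|R_{(i+1)}-R_{(i)}|, & \hat w&:=\frac1n\sum_i L_i(1-L_i),\\
Q&:=\sum_i(\theta_i-\bar R)^2, & \hat v&:=\frac1n\sum_i(R_i-\bar R)^2.
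\end{align*}
Chatterjee's correlation, the isotonic correlation, and their average are
\[ \hat C_n:=1-\frac{T}{2\hat w},\qquad \hat C_{mon}:=\frac{Q}{n\hat v},\qquad \hat{\tilde C}_{mon}:=\frac12\big(\hat C_n+\hat C_{mon}^{1/2}\big).\]
All three are set to 0 if the $Y_i$ are all equal. By \cite[Section 4.1]{CB}, $\hat C_{mon}$ converges a.s.\ to $C_{mon}$, the fraction of the variance of $G(Y)$ explained by its isotonic regression on $X$. We write
\[ A_n:=\sqrt n\,\hat C_n,\qquad S_n:=(n\hat C_{mon})^{1/2},\qquad W_n:=\frac{A_n+S_n}2=\sqrt n\,\hat{\tilde C}_{mon},\]
\[ m_n:=\E S_n^2,\qquad s_n^2:=\Var W_n.\]

The main theorem of \cite{CB} states that if $X,Y$ are independent and continuous, then
\begin{equation}\label{eq:cb}
W_n-\tfrac12\sqrt{\log n}\stackrel{d}{\longrightarrow}N(0,23/80).
\end{equation}
Its proof uses a bijection on permutations, which is not available when $Y$ depends on $X$ or when $X$ has ties. This paper has three aims:
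\begin{enumerate}
\item To show that for every joint distribution, $W_n$ is within a constant times $s_n^{-2}m_n^{-1/2}$ of a normal law in Kolmogorov distance (Theorem \ref{thm:be}).
\item To show that $W_n$ is asymptotically normal if and only if $\Var(S_n)/(1+m_n)\to0$, and that $s_n$ stays away from 0 unless $Y$ is a function of $X$ (Theorem \ref{thm:iff}). We evaluate this criterion whenever $C_{mon}>0$, for all independent pairs, and for all positive continuous copula densities (Corollary \ref{cor:cases}).
\item To extend \eqref{eq:cb} to arbitrary $Y$, and to find its exact rate of convergence (Theorem \ref{thm:null}).
\end{enumerate}

The difficult case is $C_{mon}=0$, where $S_n$ has no linear expansion. This includes many dependent pairs, for instance all negatively quadrant dependent ones. We handle all cases at once by a deterministic fact: the matrix which bounds the second differences of $Q$ has operator norm at most an absolute constant, for every data set (Lemmas \ref{lem:J} and \ref{lem:Q}).

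\begin{remark}
\begin{enumerate}
\item For $\hat C_n$ alone, the central limit theorem is due to Chatterjee \cite{Ch21} under independence, to Lin and Han \cite{LH} for continuous distributions, where they also show that the variance does not degenerate, and to Kroll \cite{Kr} in general. As in \cite{LH,Kr}, we center $\hat C_n$ at its mean, and we do not study its bias under dependence. Siburg \cite{Si} has introduced a different isotonic version of Chatterjee's correlation and proved consistency of its estimate.
\item Limit theorems with mean $\log n$ and variance $3\log n$ for slopes of convex minorants go back to Groeneboom and Pyke \cite{GP}. For projections of Gaussian vectors on convex sets, bounds like ours were obtained by Goldstein et al.\ \cite{GNP} and Han et al.\ \cite{HSS}. Root-$n$ results related to Corollary \ref{cor:cases}(a), for monotone densities, are in \cite{MS}.
\item Our form of Stein's method, Lemma \ref{lem:stein}, is modeled on Chatterjee's second order Poincar\'e inequality \cite{Ch09}. It combines his covariance identity \cite{Ch08} with a monotonicity argument of Shao and Zhang \cite{SZ19,SZ25}.
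\end{enumerate}
\end{remark}

The limits of $\hat v$ and $\hat w$ are $v:=\Var G(Y)$ and $w:=\int\p(Y\ge t)\p(Y<t)\,dG(t)$. Both are positive. Let $\delta:=\min(v,w)$, which is $1/12$ for every continuous $Y$. The letter $K$ denotes constants which depend only on $\delta$ and may change from line to line. We write $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ for the $\ell^2,\ell^1,\ell^\infty$ norms of a vector, $\|\cdot\|$ for the operator norm of a matrix, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. To break ties, we take $U_i$ uniform on $[F(X_i-),F(X_i)]$, independently given the data, and sort by $U_i$. The $U_i$ are uniform on $(0,1)$ and determine the $X_i$. Our sample is $Z=(Z_1,\dots,Z_n)$ with $Z_i:=(U_i,Y_i)$.

\section{Normal approximation for general $(X,Y)$}

\begin{theorem}\label{thm:be}
For every joint distribution and every $n\ge2$, we have $s_n\le K$ and, if $s_n>0$,
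\[ \sup_x\Big|\p\Big(\frac{W_n-\E W_n}{s_n}\le x\Big)-\Phi(x)\Big|\le\frac{K}{s_n^2\sqrt{m_n}}.\]
The same holds for $aA_n+bS_n$ with $|a|,|b|\le1$, with its variance in place of $s_n^2$.
\end{theorem}

Since $K$ depends only on $\delta$, the theorem also applies to distributions which change with $n$. We deduce it from the next proposition, in which $\TV$ denotes the total variation of a function on $\R$.

\begin{prop}\label{prop:smooth}
We have
\begin{equation}\label{eq:mom}
\|A_n-\E A_n\|_4+\|S_n-\sqrt{m_n}\|_4\le K.
\end{equation}
Let $W=aA_n+bS_n$ with $|a|,|b|\le1$. If $m_n\ge K$, there is a bounded statistic $\tilde W$ such that
\[\p(\tilde W\ne W)\le Km_n^{-2},\qquad \|\tilde W-W\|_2\le Km_n^{-1/2},\]
and for every absolutely continuous $\phi$, and every version of $\phi'$ of bounded variation,
\begin{equation}\label{eq:stein}
\big|\E[(\tilde W-\E\tilde W)\phi(\tilde W)]-\Var(\tilde W)\,\E\phi'(\tilde W)\big|\le K\TV(\phi')\,m_n^{-1/2}.
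\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:be}]
Let $s,\tilde s$ be the standard deviations of $W,\tilde W$. By \eqref{eq:mom}, $s\le K$. We may assume that $s^2\sqrt{m_n}$ exceeds a large constant, and then so do $m_n$ and $s\sqrt{m_n}$. The mean and standard deviation of $\tilde W$ are thus within $Km_n^{-1/2}\le s/2$ of those of $W$.

Let $\phi_x$ be the bounded solution of $\phi'(t)-t\phi(t)=\ind(t\le x)-\Phi(x)$. The function $t\phi_x(t)$ is nondecreasing with values in $[-1,1]$ (see \cite[Lemma 2.3]{CGS}), so $\TV(\phi_x')\le3$. After rescaling, \eqref{eq:stein} shows that $\tilde W$ is within Kolmogorov distance $K/(\tilde s^2\sqrt{m_n})$ of $N(\E\tilde W,\tilde s^2)$. Passing to $W$ and $N(\E W,s^2)$ costs at most $Km_n^{-2}+K/(s\sqrt{m_n})$, which is enough since $s\le K$.
\end{proof}

\subsection{Functions of independent observations}

Let $f$ be a statistic which is also defined when one or two points are deleted from the sample. For $i\neq j$ write
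\[ D_if(z):=f(z)-f(z\setminus i),\qquad D_{ij}f(z):=D_if(z)-D_if(z\setminus j).\]
An \emph{envelope} for $f$ consists of a vector $\alpha(z)$ and a symmetric matrix $H(z)$, with nonnegative measurable entries, such that whenever $z^*$ differs from $z$ in at most three coordinates, we have
\[ |D_if(z^*)|\le\alpha_i(z),\qquad |D_{ij}f(z^*)|\le H_{ij}(z)\]
for all indices $i$, and all pairs $i\ne j$, at which $z^*$ and $z$ agree.

\begin{lemma}\label{lem:stein}
Let $f=f(Z)$ be bounded, with envelope $(\alpha,H)$. Then
\begin{equation}\label{eq:es}
\Var f\le2\E|\alpha|^2,\qquad \E(f-\E f)^4\le K\E|\alpha|^4.
\end{equation}
If replacing one observation changes $g=g(Z)$ by at most $c$, then
\begin{equation}\label{eq:cov}
|\Cov(f,g)|\le c\,\E|\alpha|_1.
\end{equation}
Finally, for $\phi$ as in Proposition \ref{prop:smooth},
\[ \big|\E[(f-\E f)\phi(f)]-\Var(f)\,\E\phi'(f)\big|\le K\TV(\phi')\Delta,\]
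where $\Delta^2:=(\E\|H\|^4\,\E|\alpha|^4)^{1/2}+\sum_i\E\alpha_i^4$.
\end{lemma}

\begin{proof}
Let $Z^0=Z,Z^1,Z^2$ be independent copies of the sample. For $\sigma\in\{0,1,2\}^n$, the notation $[\sigma]$ means evaluation at $(Z_l^{\sigma_l})_{l\le n}$. We identify sets of indices with their indicator vectors.

We first record a moment bound. Fix $\rho'\in\{0,1\}^n$. For a set $I\ni i$, let $\beta_i^I$ be the maximum of $|D_if[\sigma]|$ over the $\sigma$ which agree with $\rho'$ off $I$. Let $\beta_i$ be the maximum of $\beta_i^I$ over such $I$ of size at most 3. By the definition of an envelope, $\beta_i\beta_k$ is at most the maximum of $(\alpha_i\alpha_k)[\sigma]$ over the $\sigma$ which agree with $\rho'$ off $\{i,k\}$. There are at most nine of these, so
\begin{equation}\label{eq:beta}
\E|\beta|^4\le9\,\E|\alpha|^4.
\end{equation}
Put $a_i:=f[\emptyset]-f[\{i\}]=D_if[\emptyset]-D_if[\{i\}]$. The Efron--Stein inequality gives $\Var f\le\frac12\E|a|^2$, and \cite[Theorem 2]{BBLM} gives $\E(f-\E f)^4\le K\E|a|^4$. Together with \eqref{eq:beta} for $\rho'=\emptyset$, this proves \eqref{eq:es}.

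Next let $t,t_1,\dots,t_n$ be independent uniform variables, independent of the samples. Let $\mathcal A:=\{l:t_l<t\}$ and $b_i:=f[\mathcal A\setminus\{i\}]-f[\mathcal A\cup\{i\}]$. Telescope $f(Z^0)-f(Z^1)$ in the order of the $t_i$, and note that $\{l:t_l<t_i\}$ has the law of $\mathcal A\setminus\{i\}$. This gives $\Cov(f,g)=\sum_i\E[gb_i]$. Exchanging $Z_i^0$ and $Z_i^1$ changes the sign of $b_i$, and so
\[ \Cov(f,g)=\frac12\sum_i\E\big[(g[\emptyset]-g[\{i\}])b_i\big].\]
This proves \eqref{eq:cov}. Now set $\Gamma:=\sum_ia_ib_i$ and $\Gamma^*:=\sum_ia_i|b_i|$. We have $\E\Gamma=2\Var f$, and taking $g=\phi(f)$ gives
\begin{multline*}
\E[(f-\E f)\phi(f)]-\Var(f)\,\E\phi'(f)\\
=\frac12\E\Cov(\phi'(f),\Gamma\mid\mathcal A)-\frac12\sum_i\E\, b_i\int_0^{a_i}\big(\phi'(f)-\phi'(f-u)\big)du.
\end{multline*}
Write $\phi'$ as a difference of two nondecreasing functions, each of oscillation at most $\TV(\phi')$. For such a function $\psi$,
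\[0\le\int_0^{a_i}(\psi(f)-\psi(f-u))\,du\le a_i(\psi(f)-\psi(f-a_i)).\]
By the same exchange as before, $\E[\Gamma^*\mid\mathcal A]=0$, and $\psi$ contributes at most $\E[\psi(f)\Gamma^*]$ in absolute value to the last term. It is therefore enough to prove that for every fixed $\mathcal A$, both $\Gamma$ and $\Gamma^*$ have variance at most $K\Delta^2$.

We use the Efron--Stein inequality again. Replace $Z_j^0$ or $Z_j^1$ by $Z_j^2$, and mark the new quantities with primes. Either sum changes by at most
\[ |a_jb_j|+|a_j'b_j'|+\sum_{i\ne j}\big(|a_i-a_i'||b_i|+|a_i'||b_i-b_i'|\big).\]
The first two terms contribute at most $K\sum_j\E\alpha_j^4$ to the variance. Each of $a_i-a_i'$ and $b_i-b_i'$ is a signed sum of four values of $D_{ij}f$. Hence the remaining sum is bounded by a bounded number of expressions
\[ \sum_{i\ne j}\big|D_{ij}f[\rho(i\to p,j\to q)]\big|\,\beta_i^{\{i,j\}}.\]
Here $(\rho,\rho')$ is $(\emptyset,\mathcal A)$ or $(\mathcal A,\emptyset)$, the numbers $p,q\in\{0,1,2\}$ are fixed, and an arrow resets a coordinate. When we square this expression, the $(i,k)$ term is at most
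\[ (H_{ij}H_{kj})[\rho(i\to p,k\to p,j\to q)]\;\beta_i^{\{i,j,k\}}\beta_k^{\{i,j,k\}}.\]
The last two factors do not change if the three copies of $Z_i$, of $Z_j$, or of $Z_k$ are permuted. So this term has expectation at most $\E\big[(H_{ij}H_{kj})[\rho]\,\beta_i\beta_k\big]$. Summing over $i,j,k$ gives at most $\E|H[\rho]\beta|^2$, which is at most $3\Delta^2$ by \eqref{eq:beta} and Cauchy--Schwarz.
\end{proof}

We will combine envelopes by the following chain rule. If $\Psi$ has bounded first and second derivatives and $f$ is a vector of statistics, then by Taylor's theorem
\begin{equation}\label{eq:chain}
D_i\Psi(f)=O(|D_if|),\qquad D_{ij}\Psi(f)=O(|D_{ij}f|+|D_if||D_jf|).
\end{equation}
Call a statistic \emph{regular} if it is a fixed polynomial in $V$-statistics with bounded kernels. Examples are $\hat v$ and $\hat w$. We extend a $V$-statistic to subsamples by dropping the terms which involve deleted points and keeping the normalization. The first differences of a regular statistic are then uniformly $O(n^{-1})$, and its second differences are $O(n^{-2})$. We extend $R_k$ and $T$ in the same way, with the factor $1/n$ unchanged and $T$ summed over consecutive remaining points. On a subsample, $Q$ is the sum of squares of the isotonic fit about its own mean.

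\subsection{Deleting points from an isotonic regression}

Given $0\le\theta_1\le\dots\le\theta_n\le1$, define
\[ I_\lambda:=\Big\{i:\sum_{k\le i}(\theta_k-\lambda)_+\le30,\ \sum_{k\ge i}(\lambda-\theta_k)_+\le30\Big\},\]
\[ J_{ij}:=\int_0^1\ind(i,j\in I_\lambda)\,d\lambda.\]
As we will see, $I_\lambda$ contains every index whose fitted value can be moved across $\lambda$ by altering a few observations. The direct bound $J_{ij}\le K/(1+|i-j|)$ gives only $\|J\|\le K\log n$, which is too weak when $m_n$ is of order $\log n$. The next lemma removes the logarithm.

\begin{lemma}\label{lem:J}
For $n\ge2$ and any $\mu\in[0,1]$,
\[ \|J\|\le K,\qquad \sum_iJ_{ii}^2\le K,\qquad \sum_iJ_{ii}\le4|\theta-\mu|_1+K\log n.\]
\end{lemma}

\begin{proof}
For almost every $\lambda$, the set $I_\lambda$ is the union of $I_\lambda^+:=\{i\in I_\lambda:\theta_i>\lambda\}$ and the similarly defined $I_\lambda^-$. In the first two claims, symmetry allows us to treat only $I_\lambda^+$.

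Let $c_\lambda:=\#\{k:\theta_k\le\lambda\}$. Then $I_\lambda^+$ is an interval of integers starting at $c_\lambda+1$. For fixed $i$, the set of $\lambda\in[0,1]$ with $i\in I_\lambda^+$ is an interval with right endpoint $\theta_i$; call its length $h_i$. On this interval $\sum_{k\le i}(\theta_k-\lambda)_+$ falls from at most 30 to 0, with derivative $-(i-c_\lambda)$. Thus
\[ \int_0^1(i-c_\lambda)\ind(i\in I_\lambda^+)\,d\lambda\le30.\]
For a nonnegative vector $a$, let $a_i^*:=\max_{0\le c<i}(i-c)^{-1}\sum_{c<k\le i}a_k$. The Hardy--Littlewood maximal inequality \cite{HL} states that $|a^*|\le2|a|$. Therefore
\[ \int_0^1\Big(\sum_{i\in I_\lambda^+}a_i\Big)^2d\lambda\le2\int_0^1\sum_{i\in I_\lambda^+}a_i(i-c_\lambda)a_i^*\,d\lambda\le60\langle a,a^*\rangle\le120|a|^2.\]
Since $\langle a,Ja\rangle=\int_0^1(\sum_{i\in I_\lambda}a_i)^2d\lambda$, the first claim follows. The second follows from
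\[ \sum_ih_i^2=2\int_0^1\sum_{i\in I_\lambda^+}(\theta_i-\lambda)\,d\lambda\le60.\]
For the third, put $x:=|\lambda-\mu|$. At most $\min(n,60/x)$ elements $i$ of $I_\lambda$ satisfy $|\theta_i-\mu|\le x/2$. Hence $\#I_\lambda\le\#\{i:|\theta_i-\mu|>x/2\}+\min(n,60/x)$, and we integrate over $\lambda$.
\end{proof}

We recall some standard properties of the isotonic regression $\Pi r$ of responses $r_k$ on points $x_k$, ties allowed (see \cite[Chapter 1]{RWD}). The map $\Pi$ preserves order and sums, and so is a contraction in $\ell^1$. It is also a contraction in $\ell^2$, and $|\Pi r|^2$ has gradient $2\Pi r$. By an \emph{upper set} we mean $\emptyset$, $\R$, or an open or closed half-line unbounded to the right. For each upper set $B$,
\begin{equation}\label{eq:upper}
\sum_{x_k\in B}r_k\le\sum_{x_k\in B}(\Pi r)_k,
\end{equation}
with equality when $B$ picks out the indices at which $\Pi r$ exceeds a given level. Consequently
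\begin{equation}\label{eq:level}
\sum_k((\Pi r)_k-\lambda)_+=\max_B\sum_{x_k\in B}(r_k-\lambda),
\end{equation}
and the set where the fit exceeds $\lambda$ attains the maximum. Finally,
\begin{equation}\label{eq:var}
Q=\max_{h\text{ nondecreasing}}\ \sum_k\big(2(R_k-\bar R)h(x_k)-h(x_k)^2\big),
\end{equation}
with the maximum attained at the centered fit.

\begin{lemma}\label{lem:Q}
Let $n\ge4$, and let $J$ be formed from the fitted values of the sorted sample. Then $Q$ has an envelope with $H^Q_{ij}=K(J_{ij}+1/n)$ and
\[ |\alpha^Q|_\infty\le K,\qquad|\alpha^Q|^2\le K(1+Q),\qquad|\alpha^Q|_1\le K(|\theta-\bar R|_1+\log n).\]
\end{lemma}

\begin{proof}
Label the points of $z$ in sorted order. Let $\mathcal B_\lambda$ be the family of upper sets which come within 30 of the maximum in \eqref{eq:level} for the data $(x_k,R_k)$. By \eqref{eq:upper}, every $B\in\mathcal B_\lambda$ satisfies
\[ \sum_{x_k\notin B}(\theta_k-\lambda)_++\sum_{x_k\in B}(\lambda-\theta_k)_+\le30.\]
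It follows that
\begin{equation}\label{eq:agree}
\text{if } i\notin I_\lambda,\text{ then }\ind_B(x_i)\text{ is the same for all }B\in\mathcal B_\lambda.
\end{equation}
Call a data set \emph{nearby} if its responses lie in $[0,1]$ and it is obtained from $(x_k,R_k)_k$ by replacing or deleting at most five points and moving the other responses by at most $5/n$. This changes each sum on the right of \eqref{eq:level} by at most 15. So every maximizer for a nearby data set lies in $\mathcal B_\lambda$. Below, $z^*$ is as in the definition of an envelope.

\emph{First differences.} Extend the fit of a nearby data set to a nondecreasing function $h:\R\to[0,1]$. By \eqref{eq:agree}, $k\in I_\lambda$ for every $\lambda$ strictly between $h(x_k)$ and $\theta_k$. So $|h(x_k)-\theta_k|\le J_{kk}$. Hence, at $x_k$, the centered fits of both $z^*$ and $z^*\setminus i$ are bounded in absolute value by $K\kappa_k$, where
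\[\kappa_k:=|\theta_k-\bar R|+J_{kk}+1/n.\]
Deleting $i$ removes one term from \eqref{eq:var} and changes each other $R_k-\bar R$ by $O(1/n)$. Comparing the two objectives at their two maximizers gives
\[ |D_iQ(z^*)|\le K(\kappa_i+|\kappa|_1/n)=:\alpha_i^Q.\]
The bounds on $\alpha^Q$ now follow from Lemma \ref{lem:J}.

\emph{Second differences.} On a sample with $pn$ points we have $Q=|\Pi R|^2-na^2/p$, where $a=n^{-1}\sum_kR_k$. Both $a$ and $p\in[1/2,1]$ are regular, so by \eqref{eq:chain} the last term has second differences $O(1/n)$.

Let $r$ be the vector of the $R_k$ in $z^*$, and let $e^i_k:=n^{-1}\ind(y_i^*\le y_k^*)$. Write $q,q_i,q_j,q_{ij}$ for the function $|\Pi\,\cdot\,|^2$ on the points of $z^*$ with the indicated ones deleted. The second difference of $|\Pi R|^2$ equals
\begin{align*}
&\big[q(r)-q_i(r)-q_j(r)+q_{ij}(r)\big]\\
&+\big[(q_i-q_{ij})(r)-(q_i-q_{ij})(r-e^i)\big]+\big[(q_j-q_{ij})(r)-(q_j-q_{ij})(r-e^j)\big]\\
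&+\big[q_{ij}(r)-q_{ij}(r-e^i)-q_{ij}(r-e^j)+q_{ij}(r-e^i-e^j)\big].
\end{align*}
The last bracket is at most $2|e^i||e^j|\le2/n$ in absolute value, because the gradient of $q_{ij}$ is 2-Lipschitz.

For the middle brackets, note that deleting a point has the same effect on the other fitted values as replacing its response by a value which extends the reduced fit monotonically. By the $\ell^1$ contraction property, the gradient of $q_i-q_{ij}$ thus has $\ell^1$ norm at most 4 on $[0,1]^n$. So each middle bracket is at most $4/n$ in absolute value.

In the first bracket all four data sets are nearby. Each term is twice the integral of \eqref{eq:level} over $\lambda\in[0,1]$, and we may restrict all four maxima to $\mathcal B_\lambda$. If $i\notin I_\lambda$, then by \eqref{eq:agree}, deleting $i$ changes the maximum by the same amount whether or not $j$ is present. The alternating sum of the maxima is then 0, and likewise if $j\notin I_\lambda$. In any case it is at most 2 in absolute value. The first bracket is therefore bounded by $4J_{ij}$.
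\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We may assume $n\ge4$. Let $\mathcal G:=\{\hat v,\hat w\ge\delta/2\}$. By the bounded differences inequality, $\p(\mathcal G^c)\le Ke^{-n/K}$ and $\|\hat v-v\|_4\le Kn^{-1/2}$. Since $|A_n|\le2n^3$ and $S_n^2\le n$ always, $\mathcal G^c$ contributes exponentially little to all the moments below.

Put $m:=\E Q\le m_n\le n$. Lemma \ref{lem:Q} and \eqref{eq:es} give first $\Var Q\le K(1+m)$, and then
\begin{equation}\label{eq:Q4}
\|Q-m\|_4\le K\sqrt{1+m}.
\end{equation}
As $S_n^2=Q/\hat v$, it follows that
\begin{equation}\label{eq:SQ}
\|S_n^2-m/v\|_4\le K\sqrt{1+m},\qquad\|S_n^2-Q/v\|_2\le K(1+m)n^{-1/2}.
\end{equation}
In particular $m_n\le K(1+m)$ and $\|S_n^2-m_n\|_4\le K\sqrt{1+m_n}$. This gives the bound on $S_n$ in \eqref{eq:mom}.

Choose smooth compactly supported functions $\Psi_1,\Psi_2$, depending only on $\delta$, with $\Psi_1(x,y)=1-x/(2y)$ on $[0,1]\times[\delta/2,1]$ and $\Psi_2(x,y)=\sqrt{x/y}$ on $[1/2,2]\times[\delta/2,1]$. Define
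\[ \tilde A:=\sqrt n\,\Psi_1(T,\hat w),\qquad\tilde S:=\sqrt m\,\Psi_2(Q/m,\hat v).\]
Then $\tilde A=A_n$ on $\mathcal G$. To find an envelope for $\tilde A$, write
\begin{equation}\label{eq:T}
nT=\frac1n\sum_{\{k,l\}\text{ consecutive}}\ \sum_p\ind\big(\min(y_k,y_l)<y_p\le\max(y_k,y_l)\big).
\end{equation}
Deleting a point removes one value of $p$ and adds or removes at most three pairs, so $D_i(nT)=O(1)$. If $i,j$ are not consecutive, their effects on the set of pairs add up. Then $D_{ij}(nT)$ involves only the pairs altered by one of the two points, with $p$ equal to the other, and so $|D_{ij}(nT)|\le6/n$. Write $i\sim j$ if the positions of $i,j$ in the sorted sample differ by at most 4. By \eqref{eq:chain}, $\tilde A$ has the envelope
\begin{equation}\label{eq:envA}
\alpha_i=Kn^{-1/2},\qquad H_{ij}=Kn^{-1/2}\big(\ind(i\sim j)+1/n\big),
\end{equation}
for which $\|H\|\le Kn^{-1/2}$. By \eqref{eq:es}, this completes the proof of \eqref{eq:mom}.

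Now let $m_n\ge K$, so that $m\ge1$, and take $\tilde W:=a\tilde A+b\tilde S$. On $\mathcal G$ we have $\tilde S=S_n$ unless $|Q-m|>m/2$, and in that case $(\tilde S-S_n)^2\le K(Q+m)\le K(Q-m)^4/m^3$. The two bounds on $\tilde W-W$ thus follow from \eqref{eq:Q4}. By Lemma \ref{lem:Q}, \eqref{eq:chain} and $m\le n$, the statistic $\tilde S$ has the envelope
\begin{equation}\label{eq:envS}
\alpha_i=K\Big(\frac{\alpha_i^Q}{\sqrt m}+\frac{\sqrt m}n\Big),\qquad H_{ij}=\frac K{\sqrt m}\Big(J_{ij}+\frac1n+\alpha_i\alpha_j\Big).
\end{equation}
The sum of \eqref{eq:envA} and \eqref{eq:envS} is an envelope for $\tilde W$ with
\[ |\alpha|_\infty\le Km^{-1/2},\qquad|\alpha|^2\le K(1+Q/m),\qquad\|H\|\le Km^{-1/2}(1+Q/m).\]
By \eqref{eq:Q4}, Lemma \ref{lem:stein} applies with $\Delta^2\le K/m\le K/m_n$, which gives \eqref{eq:stein}.
\end{proof}

\section{A criterion for asymptotic normality}

In this section the distribution of $(X,Y)$ is fixed. The sequence $W_n-\E W_n$ is tight by \eqref{eq:mom}. We call $W_n$ \emph{asymptotically normal} if every subsequential limit law of $W_n-\E W_n$ is normal, counting a point mass as normal.

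\begin{theorem}\label{thm:iff}
The sequence $W_n$ is asymptotically normal if and only if
\begin{equation}\label{eq:crit}
\frac{\Var S_n}{1+m_n}\longrightarrow0.
\end{equation}
If $Y$ is not a.s.\ a measurable function of $X$, then $\liminf s_n>0$, and \eqref{eq:crit} is necessary and sufficient for $(W_n-\E W_n)/s_n\stackrel d\to N(0,1)$.
\end{theorem}

Since $\Var S_n\le K$, the condition holds whenever $m_n\to\infty$. The theorem rests on two propositions.

\begin{prop}\label{prop:nec}
Suppose that along a subsequence $m_n$ is bounded and $(A_n-\E A_n,S_n)\stackrel d\to(A,S)$. If $A+S$ is normal, then $S$ is constant.
\end{prop}

\begin{prop}\label{prop:lower}
Suppose $Y$ is not a.s.\ a function of $X$. There are statistics $\Xi_n$ with mean 0 and variance at most 1 such that $\E[A_n\Xi_n]$ has a positive limit, and $|\E[S_n\Xi_n]|\le Km_n^{-1/2}$ whenever $m_n\ge K$.
\end{prop}

We also use the following observation. If $f_n$ is regular, then $\tilde A+\sqrt nf_n$ has an envelope of the form \eqref{eq:envA}, so Lemma \ref{lem:stein} applies with $\Delta=O(n^{-1/2})$. Thus
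\begin{equation}\label{eq:reg}
A_n+\sqrt n f_n\text{ is asymptotically normal.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
By \eqref{eq:mom}, variances converge along any subsequence on which the centered statistics converge in law. Under \eqref{eq:crit}, every subsequence has a further one on which $m_n\to\infty$ or $\Var S_n\to0$. Limits are normal by Theorem \ref{thm:be} in the first case, and by \eqref{eq:reg} in the second. If \eqref{eq:crit} fails, then along some subsequence $m_n$ is bounded and $\Var S_n$ is bounded below. Proposition \ref{prop:nec} then gives a limit which is not normal.

Now suppose $Y$ is not a function of $X$, but $s_n\to0$ along a subsequence. The limit there is a point mass, so by Proposition \ref{prop:nec} we may pass to a further subsequence on which $m_n\to\infty$ or $\Var S_n\to0$. In both cases $\E[S_n\Xi_n]\to0$. Then $\E[W_n\Xi_n]$ has a positive limit, contradicting $|\E[W_n\Xi_n]|\le s_n$. So $\liminf s_n>0$, and the last claim follows from the first.
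\end{proof}

For bounded $h$, define
\[ M_n(h):=\frac1n\sum_k(R_k-\bar R)h(X_k),\qquad M(h):=\Cov(G(Y),h(X)),\]
and $\nu_n:=\sqrt n(M_n-M)$. We write $M_n(B)$ for $M_n(\ind_B)$, and so on. For fixed $h$, $M_n(h)$ is a $V$-statistic with bounded kernel, so $\nu_n(h)$ has a centered normal limit. Let $n_B:=\#\{k:X_k\in B\}$. By \eqref{eq:upper}, \eqref{eq:level} and Cauchy--Schwarz, for every upper set $B$,
\begin{equation}\label{eq:MB}
nM_n(B)\le\sqrt{\min(n_B,n-n_B)\,Q},\qquad|\theta-\bar R|_1=2n\max_{B'}M_n(B').
\end{equation}
Let $\mathcal M^1$ be the class of nondecreasing functions $\R\to[-1,1]$.

\begin{lemma}\label{lem:emp}
We have $\sup_{\mathcal M^1}|\nu_n|=O_P(1)$, and $\nu_n$ is asymptotically equicontinuous on $\mathcal M^1$ in the $L^2(F)$ metric. If $X,Y$ are independent, then $\nu_n$ converges weakly to $\sqrt v\,\mathbb B$, where $\mathbb B$ is the centered Gaussian process with covariance $\Cov(h(X),h'(X))$.
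\end{lemma}

\begin{proof}
Let $P$ be the law of $(X,Y)$ and $P_n$ the empirical law. Put $\hat g:=\hat G_n-\bar R$ and $g:=G-\E G(Y)$. Then
\[ \nu_n(h)=\sqrt n\int h(x)\hat g(y)\,d(P_n-P)+\int h(x)\sqrt n(\hat g-g)(y)\,dP.\]
The products $h(x)h'(y)$ with $h,h'\in\mathcal M^1$ form a Donsker class \cite[Theorem 2.7.5 and Example 2.10.8]{VW}, and $\sqrt n\sup|\hat g-g|=O_P(1)$. This gives the first two claims. Under independence we may center $h$, which makes the second term vanish, and replace $\hat g$ by $g$ in the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
We work along the given subsequence. By \eqref{eq:MB},
\[0\le\Lambda_n:=\sqrt n\max_BM_n(B)\le S_n.\]
Since $S_n$ is tight, $M(B)\le0$ for all upper sets $B$.

Suppose $M(B)=0$. Along a further subsequence, $\nu_n(B)$ converges jointly with the other two statistics to some $\zeta\le S$. For $t\in[0,1]$ we have $A+t\zeta\le A+S$, and both sides are normal, the left one by \eqref{eq:reg}. If one normal variable dominates another, comparing their right tails and their left tails shows that their variances are equal. So $\Var(A+t\zeta)$ is constant in $t\in[0,1]$, which forces $\zeta=0$. Thus $\nu_n(B)\stackrel p\to0$ whenever $M(B)=0$.

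Let $\hat B$ maximize $M_n(B)$. Then $M(\hat B)\stackrel p\to0$ by Lemma \ref{lem:emp}. The indicators of upper sets form a compact subset of $L^2(F)$, on which $M$ is continuous. So the distance from $\hat B$ to $\{B:M(B)=0\}$ tends to 0 in probability. Using a finite net of this set and equicontinuity, we get $\Lambda_n\le\nu_n(\hat B)\stackrel p\to0$. As $\Lambda_n$ is bounded in $L^2$, also $\E\Lambda_n\to0$.

Now let $\phi_1,\phi_2$ be bounded and 1-Lipschitz. By \eqref{eq:cov}, \eqref{eq:envA}, Lemma \ref{lem:Q} and \eqref{eq:MB},
\[ \big|\Cov\big(\phi_1(\tilde A-\E A_n),\phi_2(Q)\big)\big|\le\frac K{\sqrt n}\E|\alpha^Q|_1\le K\Big(\E\Lambda_n+\frac{\log n}{\sqrt n}\Big)\to0.\]
(Only first differences are used in \eqref{eq:cov}.) Since $Q=\hat vS_n^2$, the limits $A$ and $S$ are independent. By Cram\'er's theorem, independent summands of a normal variable are normal. So $S$ is normal and nonnegative, and hence constant.
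\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $V_i:=G(Y_i)$, $\eta_i:=V_i-\E[V_i\mid U_i]$, and
\[\Xi_n:=n^{-1/2}\sum_{i<n}\eta_{(i)}\eta_{(i+1)}.\]
Given the $U$ sample, the summands are centered and uncorrelated, so $\E\Xi_n=0$ and $\E\Xi_n^2\le1$. Resample $Y_{(i)}$ and $Y_{(i+1)}$ from their conditional laws. For a statistic $f$, let $\Box_if$ be the alternating sum of its values when neither, one, or both are resampled. Then
\[ \E[f\eta_{(i)}\eta_{(i+1)}]=\E[(\Box_if)\eta_{(i)}\eta_{(i+1)}].\]
Also $\Box_if$ is a signed sum of four values of $D_{(i)(i+1)}f$, each at a sample distributed as $Z$. Using \eqref{eq:envS}, $J_{ij}\le J_{ii}$, and $\sum_iJ_{ii}\le K\sqrt n$, we get
\[ |\E[\tilde S\Xi_n]|\le\frac K{\sqrt{nm}}\,\E\Big[\sum_iJ_{ii}+1+|\alpha|^2\Big]\le\frac K{\sqrt{m_n}}.\]
The same bound for $S_n$ follows from $\|S_n-\tilde S\|_2\le Km_n^{-1/2}$.

In \eqref{eq:T}, apart from the terms of the pair $\{(i),(i+1)\}$, at most two terms depend on both $Y_{(i)}$ and $Y_{(i+1)}$. Hence
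\[ n\Box_iT=\Box_i|V_{(i+1)}-V_{(i)}|+O\big(\sup|\hat G_n-G|+1/n\big).\]
On $\mathcal G$, Taylor's theorem gives $\Box_i\tilde A=-\sqrt n\,\Box_iT/(2\hat w)+O(n^{-3/2})$. Define $c_u\in L^2[0,1]$ by $c_u(t):=\E[\eta_1\ind(V_1>t)\mid U_1=u]$. From $|a-b|=\int_0^1(\ind(a>t)-\ind(b>t))^2dt$ we obtain
\begin{align*}
\E[A_n\Xi_n]&=-\frac1{2wn}\sum_{i<n}\E\big[|V_{(i+1)}-V_{(i)}|\eta_{(i)}\eta_{(i+1)}\big]+o(1)\\
&=\frac1{wn}\sum_{i<n}\E\langle c_{U_{(i)}},c_{U_{(i+1)}}\rangle+o(1).
\end{align*}
This tends to $w^{-1}\int_0^1\langle c_u,c_u\rangle\,du$. Indeed, this is clear when $u\mapsto c_u$ is continuous on $[0,1]$. The general case follows by $L^2$ approximation, whose error is bounded uniformly in $n$ by Cauchy--Schwarz. Finally, $\int_0^1c_u(t)\,dt=\Var(V_1\mid U_1=u)$. This is not a.e.\ zero, because $Y=G^{-1}(G(Y))$ a.s.\ and $Y$ is not a function of $X$. So the limit is positive.
\end{proof}

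\subsection{Evaluating the criterion}

We say that $X$ has \emph{two end atoms} if its essential infimum and supremum are both attained with positive probability.

\begin{cor}\label{cor:cases}
\begin{enumerate}
\item[(a)] If $C_{mon}>0$, then $W_n$ is asymptotically normal and $\E S_n=\sqrt{nC_{mon}}+o(1)$. If also $Y$ is not a function of $X$, the bound in Theorem \ref{thm:be} is $O(n^{-1/2})$.
\item[(b)] Let $X,Y$ be independent and nonconstant. Then $W_n$ is asymptotically normal if and only if $X$ does not have two end atoms.
\item[(c)] Let $X,Y$ be continuous, with a copula density $c$ which is continuous and positive on $[0,1]^2$, and put $\mu(u):=\int_0^1t\,c(u,t)\,dt$. Then $W_n$ is asymptotically normal if and only if $C_{mon}>0$, or $\mu(0)=1/2$, or $\mu(1)=1/2$.
\end{enumerate}
\end{cor}

For example, under independence $W_n$ is asymptotically normal for Poisson $X$, but not for binomial $X$. It is not asymptotically normal for the copula densities $1+\vartheta(2u-1)(2t-1)$ with $-1<\vartheta<0$.

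\begin{proof}
(a) By consistency and boundedness, $m_n/n\to C_{mon}$. So only the claim about $\E S_n$ needs proof. By \eqref{eq:var}, $Q/n$ is the maximum over $\mathcal M^1$ of $\Omega_n(h):=2M_n(h)-P_nh^2$. Let $\hat h$ attain it. The population version $\Omega$ has a maximizer $h_0$, with $\Omega(h_0)=vC_{mon}$ and $\Omega(h)\le\Omega(h_0)-\int(h-h_0)^2dF$. Lemma \ref{lem:emp} and the Donsker property of $\{h^2:h\in\mathcal M^1\}$ give first $\hat h\stackrel p\to h_0$ in $L^2(F)$, and then
\[ 0\le\Omega_n(\hat h)-\Omega_n(h_0)\le(\Omega_n-\Omega)(\hat h)-(\Omega_n-\Omega)(h_0)=o_P(n^{-1/2}).\]
Both $\Omega_n(h_0)$ and $\hat v$ are $V$-statistics. By the delta method, $S_n-\sqrt{nC_{mon}}$ has a centered normal limit, and by \eqref{eq:mom} its mean tends to 0.

(b) Suppose the essential supremum of $X$ is not an atom. Then there are upper sets $B_j$ with $0<p_j:=\p(X\in B_j)\to0$. The variables $\mathbb B(B_j)$ are the values of a Brownian bridge at the times $p_j$, so $\sup_j\mathbb B(B_j)/\sqrt{p_j}=\infty$ a.s.\ by Blumenthal's zero-one law. By \eqref{eq:MB} and Lemma \ref{lem:emp}, $Q\stackrel p\to\infty$, and so $m_n\to\infty$. The infimum is treated in the same way, with $p_j\to1$.

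Suppose $X$ has two end atoms, and let $n_0$ be the smaller of their sample counts. Since $M=0$, we have $|\theta-\bar R|_1=O_P(\sqrt n)$. The extreme fitted values are each taken at least $n_0$ times, so
\begin{equation}\label{eq:sup}
|\theta-\bar R|_\infty\le|\theta-\bar R|_1/n_0=O_P(n^{-1/2}).
\end{equation}
Thus $S_n$ is tight, and $m_n$ is bounded by \eqref{eq:mom}. For an upper set $B$ with $0<\p(X\in B)<1$, we have $S_n\ge\nu_n(B)$, which has a nondegenerate normal limit. So no subsequential limit of $S_n$ is constant, and \eqref{eq:crit} fails.

(c) By (a) we may assume $C_{mon}=0$. Then $M(B)\le0$ for all upper sets. Hence $\mu(1)\le1/2\le\mu(0)$, and $|\theta-\bar R|_1=O_P(\sqrt n)$. For fixed $k$, the variables $R_{(n)},\dots,R_{(n-k+1)}$ converge in law to i.i.d.\ variables with density $c(1,\cdot)$. If $\mu(1)=1/2$, then \eqref{eq:MB} and the law of the iterated logarithm give $Q\stackrel p\to\infty$. The same holds if $\mu(0)=1/2$.

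Now let $\mu(1)<1/2<\mu(0)$. Choose $\varepsilon>0$ with $\mu\le1/2-2\varepsilon$ on $[1-\varepsilon,1]$, and put $n_1:=\#\{k:U_k>1-\varepsilon\}$. Let $k_n$ be the largest $k\le n_1$ such that $\sum_{i>n-k}(R_{(i)}-\bar R)\ge0$. With probability tending to 1, $R_i-\bar R\le V_i-1/2+\varepsilon$ for all $i$. Hoeffding's inequality, applied given the $U$ sample, then shows that $k_n=O_P(1)$. For $\lambda>\bar R$, the set $\{k:\theta_k\ge\lambda\}$ has either at most $k_n$ or more than $n_1$ elements, by the equality case of \eqref{eq:upper}. So
\[ \sum_k(\theta_k-\bar R)_+^2\le k_n+|\theta-\bar R|_1^2/n_1=O_P(1).\]
The negative parts are handled in the same way. Thus $m_n$ is bounded.

It remains to show that $Q$ does not tend to a constant along any subsequence. Condition on everything but $V_{(n)}$. This variable lies in each of $[0,1/2]$ and $[0.9,1]$ with conditional probability bounded below. The derivative of $Q$ in the last response is $2(\theta_{(n)}-\bar R)\ge2(R_{(n)}-\bar R)_+$. So when $V_{(n)}$ moves from the first interval to the second, the change in $R_{(n)}$ raises $Q$ by at least $0.16-o_P(1)$. The change in the other ranks moves $\sqrt Q$ by at most $n^{-1/2}$. Hence \eqref{eq:crit} fails.
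\end{proof}

\section{The independent case}

Throughout this section $X$ and $Y$ are independent. Let $V,V'$ be independent copies of $G(Y)$, put $d:=|V-V'|$, and define
\[ \tau^2:=\frac1{4w^2}\E\big(d-\E[d\mid V]-\E[d\mid V']+\E d\big)^2,\qquad\sigma^2:=\frac{\tau^2}4+\frac3{16}.\]
For continuous $Y$ the expectation is $2/45$ and $w=1/6$, so $\tau^2=2/5$ and $\sigma^2=23/80$.

\begin{theorem}\label{thm:null}
Let $X$ be continuous, and let $Y$ have any nonconstant distribution. For $n\ge K$,
\[ \frac1{K\sqrt{\log n}}\le\sup_x\Big|\p\Big(W_n-\tfrac12\sqrt{\log n}\le x\Big)-\Phi(x/\sigma)\Big|\le\frac K{\sqrt{\log n}}.\]
\end{theorem}

In view of Section 2, only a few moments are needed. The limit of $\Var A_n$ is that of \cite{Ch21}, and an exact formula for the mean square of an isotonic fit to exchangeable noise appears in \cite{SGP}. Below $\gamma$ is Euler's constant, and error terms are uniform given $\delta$.

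\begin{lemma}\label{lem:moments}
We have $\E A_n=0$ and $\Var A_n=\tau^2+O(n^{-1/2})$. If $X$ is continuous, then
\[ m_n=\log n+\gamma-1+o(1),\qquad\Var(S_n^2)=3\log n+O(1),\]
and $\Cov(A_n,S_n^2)=O(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Put $\ell:=(\log n)^{-1/2}$. In the identity
\[ S_n=\sqrt{m_n}+\frac{S_n^2-m_n}{2\sqrt{m_n}}-\frac{(S_n-\sqrt{m_n})^2}{2\sqrt{m_n}},\]
the last fraction is nonnegative and has $L^2$ norm $O(\ell)$ by \eqref{eq:mom}. Since $(1-\gamma)/4>1/10$, Lemma \ref{lem:moments} gives, for large $n$,
\[ s_n^2=\sigma^2+O(\ell),\qquad-K\ell\le\E W_n-\tfrac12\sqrt{\log n}\le-\ell/10.\]
The upper bound now follows from Theorem \ref{thm:be}.

For the lower bound, let $\xi:=\tilde W-\frac12\sqrt{\log n}$, with $\tilde W$ given by Proposition \ref{prop:smooth} for $W=W_n$. By Cauchy--Schwarz, $\E|\tilde W-W_n|\le K\ell^3$. Thus $\E\xi\le-\ell/20$, $\Var\xi=\sigma^2+O(\ell)$, and $\E\xi^2\le K$. Take $\phi(t):=e^{-\varepsilon^2t^2}$ and $h(t):=\sigma^2\phi'(t)-t\phi(t)$. Since $\sup|\phi'|+\TV(\phi')\le K\varepsilon$, \eqref{eq:stein} yields
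\[ \E h(\xi)\ge-\E\xi\;\E\phi(\xi)-K\varepsilon\ell\ge\frac\ell{20}(1-K\varepsilon^2)-K\varepsilon\ell\ge\frac\ell{40},\]
if $\varepsilon$ is small enough in terms of $\delta$. But $h$ has mean 0 under $N(0,\sigma^2)$. So the Kolmogorov distance from $\xi$ to this law is at least $\ell/(40\TV(h))$. As $\TV(h)\le K$ and $\p(\tilde W\ne W_n)\le K\ell^4$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Condition on the $Y$ sample, so that the indices $(1),\dots,(n)$ form a uniform random permutation. Let $d_{kl}:=|R_k-R_l|$. Counting as in \eqref{eq:T} gives $n^{-2}\sum_{k,l}d_{kl}=2\hat w$. So $T$ has conditional mean $2\hat w$, and $\E A_n=0$. For the other claims we may assume that $\mathcal G$ holds.

Let $\tilde d$ be the matrix $(d_{kl})$, centered to have zero row and column sums. Then
\begin{equation}\label{eq:Adec}
A_n=-\frac1{2\hat w\sqrt n}\sum_{i<n}\tilde d_{(i)(i+1)}+O(n^{-1/2}).
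\end{equation}
Because the row sums vanish, a product of two different summands has mean $O(n^{-1})$ if they share an index, and $O(n^{-2})$ otherwise. The conditional variance of $A_n$ is therefore $(2\hat wn)^{-2}\sum_{k,l}\tilde d_{kl}^2+O(n^{-1/2})$. Replacing $\hat G_n$ by $G$, and then sample averages by expectations, turns this into $\tau^2$ with an $L^1$ error of $O(n^{-1/2})$.

Now let $X$ be continuous, and put $r_k:=(R_k-\bar R)/\sqrt{\hat v}$. These numbers have mean 0 and mean square 1, and are bounded by $K$. As in \cite{CB}, we use the Bohnenblust--Spitzer bijection \cite{St}: if numbers which are linearly independent over $\mathbb Z$ are put in random order, the blocks of their isotonic regression partition them in the same way, in law, as the cycles of a uniform random permutation. By continuity in the numbers,
\[ S_n^2\stackrel d=\sum_C\frac{\Sigma_C^2}{\#C},\qquad|\theta-\bar R|_1\stackrel d=\sqrt{\hat v}\sum_C|\Sigma_C|,\qquad\text{where }\Sigma_C:=\sum_{k\in C}r_k,\]
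and $C$ runs over the cycles. The expected number of $k$-cycles is $1/k$. The expected number of ordered pairs of distinct cycles with lengths $k,l$ is $\ind(k+l\le n)/(kl)$.

Let $\xi_1,\dots,\xi_4$ be drawn from the $r_k$ without replacement. From $\sum r_k=0$ and $\sum r_k^2=n$ we find
\begin{align*}
\E\xi_1^2\xi_2^2&=1+O(n^{-1}),&\E\xi_1^3\xi_2&=O(n^{-1}),\\
\E\xi_1^2\xi_2\xi_3&=-n^{-1}+O(n^{-2}),&\E\xi_1\xi_2\xi_3\xi_4&=O(n^{-2}).
\end{align*}
Let $\Sigma,\Sigma'$ be the sums over uniformly chosen disjoint sets of sizes $k,l$, and put $e_k:=(n-k)/(n-1)$. Expanding gives
\[ \frac{\E\Sigma^2}k=e_k,\qquad\frac{\E\Sigma^4}{k^2}=3+O\Big(\frac1k+\frac kn\Big),\qquad\frac{\E[\Sigma^2\Sigma'^2]}{kl}=e_ke_l+O\Big(\frac1n+\frac{kl}{n^2}\Big).\]
So the conditional mean of $S_n^2$ is the nonrandom number $\sum_ke_k/k=\log n+\gamma-1+o(1)$. Its conditional variance is
\[ 3\log n+O(1)-\sum_{k,l\le n,\ k+l>n}\frac{e_ke_l}{kl}=3\log n+O(1),\]
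since the sum of $1/(kl)$ over this range equals $\sum_{j\le n}j^{-2}$.

Finally, $\E|\theta-\bar R|_1\le\sum_{k\le n}k^{-1/2}\le2\sqrt n$. By \eqref{eq:cov}, \eqref{eq:envA} and Lemma \ref{lem:Q}, $\Cov(\tilde A,Q)=O(1)$. The last claim then follows from \eqref{eq:SQ}.
\end{proof}

We end by identifying the limit for those independent pairs for which it is not normal.

\begin{prop}
If $X$ has two end atoms, then $W_n\stackrel d\to(\tau\zeta+\bar\chi)/2$, where $\zeta\sim N(0,1)$ is independent of $\mathbb B$, and
\[ \bar\chi^2:=\sup\big\{2\mathbb B(h)-\E h(X)^2:h\text{ bounded and nondecreasing}\big\}.\]
\end{prop}

\begin{proof}
In the setting of \eqref{eq:Adec}, the product $\tilde d_{(i)(i+1)}(R_{(j)}-\bar R)$ has conditional mean $O(n^{-1})$ if $j\in\{i,i+1\}$, and $O(n^{-2})$ otherwise. It is independent of the sorted $X$ sample. So $\Cov(A_n,\nu_n(h))\to0$ for every bounded $h$. By \eqref{eq:reg} and Lemmas \ref{lem:emp} and \ref{lem:moments}, $(A_n,\nu_n)$ converges weakly to $(\tau\zeta,\sqrt v\,\mathbb B)$.

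Rescaling \eqref{eq:var} gives $Q=\max_h(2\nu_n(h)-P_nh^2)$, and by \eqref{eq:sup} there is a maximizer with supremum norm $O_P(1)$. Apply the continuous mapping theorem to the maximum over $\sup|h|\le t$, and let $t\to\infty$. This gives $(A_n,Q)\stackrel d\to(\tau\zeta,v\bar\chi^2)$, and the result follows.
\end{proof}

\end{document}
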